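\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\ee{\mathrm e}
\newcommand\hyp[3]{{}_2F_1\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix};#3\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Spherical functions on the $3$-sphere]
{Spherical functions on the three dimensional sphere and
orthogonal polynomials on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pacharoni, Tirao and Zurri\'an which
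describes the irreducible spherical functions of $(\SO(4),\SO(3))$, of every
$K$-type, by vectors of Gegenbauer polynomials whose coefficients obey a
three-term recursion. A single matrix entry encodes the spherical function,
and by Schur's relations it is an orthogonal polynomial on the unit disk. This
accounts for the Gegenbauer polynomials. The coefficients are read off on a
line tangent to the disk, and their recursion follows from the Casimir element
and two commutators in $\mathfrak{sl}(2)$. No differential equation is used.
As a complement, we derive the associated matrix orthogonal polynomials and
their two differential operators from the same entry.
\end{abstract}

\maketitle

\section{Introduction}

The zonal spherical functions of a compact symmetric space of rank one are
Jacobi polynomials; for $S^3=\SO(4)/\SO(3)$ they are the Chebyshev polynomials
of the second kind. Spherical functions of an arbitrary $K$-type go back to
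Godement \cite{Go}, and their matrix valued form is developed in \cite{T,GV}.
The study of the complex projective plane in \cite{GPT} connected them with
matrix orthogonal polynomials satisfying differential equations.

For $S^3$, Pacharoni, Tirao and Zurri\'an \cite{PTZ} attach to each
irreducible spherical function $\Phi$ of type $\pi_\ell$ a function
$P=(p_0,\dots,p_\ell)^t$ of one variable. Their main result
\cite[Theorem 8.2]{PTZ} lists the functions $P$ that occur: each $p_j$ is a
multiple of a Gegenbauer polynomial, and the numbers $a_j=p_j(1)$ solve an
explicit three-term recursion. Their proof computes the radial parts of two
invariant differential operators, conjugates them with the help of three
recurrence relations for Hahn polynomials, solves the resulting system, and
compares the solutions with the representations of $\SO(4)$ by counting.

The closest related work concerns the covering pair
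$(\SU(2)\times\SU(2),\SU(2))$. Koornwinder \cite{K85} and Koelink, van
Pruijssen and Rom\'an \cite{KPR1} realize the spherical functions inside a
tensor product, as we shall do. A formula in terms of Gegenbauer and Racah
polynomials is proved in \cite{KPR2} and generalized in \cite{KRR}. Those
proofs use two matrix differential operators and an LDU-decomposition of the
weight, which is established by hypergeometric summation and transformation
formulas. One may also approach the theorem through the theory of angular
momentum \cite{VMK}. That route needs the expansion of a rotation in tensor
operators, the expression of reduced matrix elements by $6j$-symbols, and the
recursion for these symbols \cite{SG}.

The proof given here uses none of these formulas. We replace $\Phi$ by one
scalar function $F$, which is a polynomial in two variables $u,x$. The
functions $p_j(u)$ are the coefficients of $F$ in a Legendre expansion, and the
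numbers $a_j$ are, up to explicit factors, the coefficients of $F(1,x)$. We
assume only the general description of spherical functions on a compact group,
the basic representation theory of $\SU(2)$, and the orthogonality of the
Gegenbauer polynomials.

The separate ingredients are known. Pairing an operator with the translates of
a highest weight vector gives Berezin's covariant symbol \cite{B}.
Lemma~\ref{bernstein} is a case of a formula of Ciesielski \cite{C}. The
Gegenbauer--Legendre basis on the disk is classical, see \cite{DX}, and Hahn
and Racah polynomials appear as connection coefficients between bases on the
disk in \cite{APWY}. Obtaining a three-term recursion from a Casimir element is
a standard device for $6j$-symbols. Our contribution is the reduction of the
theorem to the polynomial $F$, and the short argument that results.

Section~\ref{prelim} fixes the notation. In Section~\ref{secF} we find the
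functions $p_j$ up to the constants $a_j$, and in Section~\ref{seca} we find
these constants. The main theorem is stated, and its proof completed, in
Section~\ref{secmain}. Section~\ref{secop}, which is not needed for it,
recovers the matrix orthogonal polynomials of \cite{PTZ}.

\section{Preliminaries}\label{prelim}

\subsection{Spherical functions}\label{sph}

Let $K$ be a closed subgroup of a compact group $G$, let $\delta\in\hat K$,
and let $\chi_\delta$ be the character of $\delta$ multiplied by its degree.
A spherical function of type $\delta$ is a continuous map
$\Phi:G\to\End(V)$, with $\dim V<\infty$, such that $\Phi(1)=I$ and
$\Phi(g)\Phi(g')=\int_K\chi_\delta(\kappa^{-1})\Phi(g\kappa g')\,d\kappa$.
It is irreducible if $\Phi(G)$ acts irreducibly on $V$. We identify functions
that are conjugate under a linear isomorphism.

We start, as does \cite{PTZ}, from the following standard fact \cite{T,GV}.
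The irreducible spherical functions of type $\delta$ are exactly the functions
$$\Phi(g)=\Pi\,\tau(g)|_{\Pi V_\tau},$$
where $(\tau,V_\tau)$ is an irreducible unitary representation of $G$
containing $\delta$ and $\Pi$ is the orthogonal projection onto the
$\delta$-isotypic component. Inequivalent representations give different
functions. Clearly
$\Phi(\kappa g\kappa')=\Phi(\kappa)\Phi(g)\Phi(\kappa')$ for
$\kappa,\kappa'\in K$.

\subsection{The groups $G$ and $K$}

From now on $G=\SO(4)$, and $K=\SO(3)$ is the stabilizer of $(0,0,0,1)$. We
identify $y\in\RR^4$ with the matrix
$\left(\begin{smallmatrix}y_4+iy_1&y_3+iy_2\\-y_3+iy_2&y_4-iy_1
\end{smallmatrix}\right)$, so that $S^3=\SU(2)$. The action
$y\mapsto g_1yg_2^{-1}$ defines the double covering
$\SU(2)\times\SU(2)\to G$, which maps the diagonal onto $K$. Put
$d(\theta)=\diag(\ee^{i\theta/2},\ee^{-i\theta/2})$. The pairs
$(d(\theta),d(-\theta))$ and $(d(\theta),d(\theta))$ are mapped to
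$$a(\theta)=\left(\begin{smallmatrix}\cos\theta&0&0&\sin\theta\\0&1&0&0\\
0&0&1&0\\-\sin\theta&0&0&\cos\theta\end{smallmatrix}\right)
\qquad\text{and}\qquad
b(\theta)=\left(\begin{smallmatrix}1&0&0&0\\0&\cos\theta&\sin\theta&0\\
0&-\sin\theta&\cos\theta&0\\0&0&0&1\end{smallmatrix}\right)\in K.$$
The $K$-orbits in $S^3$ are the level sets of $y_4$, so $G$ is the union of
the double cosets $Ka(\theta)K$, $0\le\theta\le\pi$.

\subsection{Irreducible representations of $G$ and $K$}

Let $V_n$ be the space of homogeneous polynomials of degree $n$ in $\xi,\eta$.
A matrix $q\in\SL(2,\CC)$ acts on it by the substitution
$\pi_n(q):\xi\mapsto q_{11}\xi+q_{21}\eta$,
$\eta\mapsto q_{12}\xi+q_{22}\eta$. We declare the vectors
$\binom nr^{1/2}\xi^{n-r}\eta^r$ orthonormal, which makes $\pi_n$ unitary on
$\SU(2)$. The elements $e=E_{12}$ and $f=E_{21}$ of $\mathfrak{sl}(2,\CC)$
act by the mutually adjoint operators $\xi\partial_\eta$ and
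$\eta\partial_\xi$. With $h=[e,f]$ we have $[h,e]=2e$, $[h,f]=-2f$ and
\begin{equation}\label{casimir}
h^2+2ef+2fe=n(n+2)\qquad\text{on }V_n.
\end{equation}

The $K$-types are the $\pi_\ell$ with $\ell\in2\NN_0$, and we fix one of them.
The irreducible representations of $G$ are the $V_m\otimes V_n$ with $m+n$
even. By the Clebsch--Gordan rule, $V_m\otimes V_n$ contains $\pi_\ell$ if and
only if
\begin{equation}\label{nk}
m=n+\ell-2k,\qquad k\in\NN_0,\quad k\le\min\{n,\ell\},
\end{equation}
and then it contains it once. Thus the irreducible spherical functions of type
$\pi_\ell$ form a family $\Phi^{n,k}$ indexed by these pairs $(n,k)$. We put
\begin{equation}\label{mu}
\begin{split}
\mu=\mu_{n,k}&=\tfrac14\big(m(m+2)-n(n+2)-\ell(\ell+2)\big)\\
&=-\tfrac\ell2\big(\tfrac\ell2+1\big)
+\big(n-k+\tfrac\ell2+1\big)\big(\tfrac\ell2-k\big).
\end{split}
\end{equation}

We use the following convention on $V_m\otimes V_n$. Elements of
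$\SL(2,\CC)$, of its Lie algebra and of $\End(V_n)$ act \emph{on the second
factor only}, and a hat denotes the diagonal action. For instance,
$\hat g=\pi_m(g)\otimes\pi_n(g)$. We identify $V_\ell$ isometrically with its
copy in $V_m\otimes V_n$. Its basis $v_r=\binom\ell r\xi^{\ell-r}\eta^r$ is
orthogonal, $\|v_r\|^2=\binom\ell r$, and
\begin{equation}\label{basis}
\hat hv_r=(\ell-2r)v_r,\qquad \hat ev_r=(\ell-r+1)v_{r-1},\qquad
\hat fv_r=(r+1)v_{r+1},
\end{equation}
where $v_{-1}=v_{\ell+1}=0$. Moreover,
\begin{equation}\label{orbit}
\hat gv_0=\sum_{r=0}^\ell g_{11}^{\ell-r}g_{21}^r\,v_r,\qquad\quad
\langle\hat fv,v_0\rangle=\langle v,\hat ev_0\rangle=0
\quad\text{for all }v\in V_m\otimes V_n.
\end{equation}

\subsection{Gegenbauer, Legendre and Hahn polynomials}

Let $\alpha>-1$. The polynomials of degree at most $N$ that are orthogonal to
all polynomials of degree less than $N$, for the weight $(1-u^2)^\alpha$ on
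$[-1,1]$, are the multiples of the Gegenbauer polynomial
\begin{equation}\label{geg}
\hyp{-N,\;N+2\alpha+1}{\alpha+1}{\tfrac{1-u}2},
\end{equation}
see \cite[\S4.7]{S}. For $\alpha=0$ and $N=j$ this is the Legendre polynomial
$L_j$. It has the parity of $j$ and leading coefficient $(2j-1)!!/j!$, where
$(-1)!!=1$.

Let $U=(U_{rj})_{0\le r,j\le\ell}$ be the matrix of Hahn polynomials
$$U_{rj}={}_3F_2\left(\begin{smallmatrix}-j,\;-r,\;j+1\\1,\;-\ell
\end{smallmatrix};1\right)
=\sum_{s=0}^j\frac{(-j)_s(j+1)_s}{s!\,s!}\binom rs\binom\ell s^{-1}.$$
We need only one property of it.

\begin{lem}\label{bernstein}
For $0\le j\le\ell$ we have
$\sum_{r=0}^\ell\binom\ell rt^r(1-t)^{\ell-r}\,U_{rj}=L_j(1-2t)$.
In particular, $U$ is invertible.
\end{lem}

\begin{proof}
Since $\binom\ell r\binom rs\binom\ell s^{-1}=\binom{\ell-s}{r-s}$, the
binomial theorem turns the left side into
$\sum_s(-j)_s(j+1)_s\,t^s/s!^2=L_j(1-2t)$. The $L_j$ are linearly independent,
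hence so are the columns of $U$.
\end{proof}

\subsection{The function $P$ associated to a spherical function}

Let $\Phi=\Phi^{n,k}$. The element $a(\theta)$ commutes with every
$b(\varphi)$, and $b(\varphi)$ multiplies $v_r$ by
$\ee^{i(\ell/2-r)\varphi}$. Hence $\Phi(a(\theta))$ is diagonal, and we can
define $H=(H_0,\dots,H_\ell)^t$ by
\begin{equation}\label{defH}
\Phi\big(a(\theta)b(\theta)^{-1}\big)v_r=H_r(\theta)\,v_r .
\end{equation}
As $U$ is invertible, there is a unique function $P=(p_0,\dots,p_\ell)^t$ on
$(-1,1)$ with
\begin{equation}\label{defP}
H_r(\theta)=\sum_{j=0}^\ell U_{rj}\,\sin^j\theta\;p_j(\cos\theta),
\qquad 0<\theta<\pi.
\end{equation}

These are the functions $H$ and $P$ of \cite{PTZ}. Indeed, the auxiliary
representation $\Phi_\pi$ used there is $(g_1,g_2)\mapsto\pi_\ell(g_1)$, so
the operator in \eqref{defH} is $\Phi(a(\theta))\Phi_\pi(a(\theta))^{-1}$.
Also, \eqref{defP} reads $H=UT(u)P(u)$, with $u=\cos\theta$ and
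$T(u)=\diag\big((1-u^2)^{j/2}\big)$.

\section{The polynomial $F$}\label{secF}

In this section and the next we fix $\Phi=\Phi^{n,k}$. For $q\in\SL(2,\CC)$ we
put
$$F(q)=\langle q\,v_0,v_0\rangle,$$
and we define $u$ and $x$ by $q_{11}=u-ix$, $q_{22}=u+ix$. On $\SU(2)=S^3$ the
functions $u,x$ are two Cartesian coordinates. They carry the Haar measure to
a multiple of the area measure on the unit disk. For all
$g,q\in\SL(2,\CC)$ we have
\begin{equation}\label{conj}
F(g^{-1}qg)=\langle\hat g^{-1}q\,\hat g\,v_0,v_0\rangle .
\end{equation}

\begin{lem}\label{disk}
The function $F$ is a polynomial $F(u,x)$ of degree at most $n$. It is
orthogonal on the unit disk to every polynomial of degree less than $n$.
\end{lem}

\begin{proof}
The formula for $F$ defines a homogeneous polynomial of degree $n$ in the
entries of $q$. Since $v_0$ is a weight vector, this polynomial is invariant
under conjugation by $d(\theta)$. So it is a polynomial in $q_{11}$, $q_{22}$
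and $q_{12}q_{21}$, and the last of these equals $q_{11}q_{22}-1$. This proves
the first claim.

Now $F$ is a linear combination of matrix coefficients of $\pi_n$. A
polynomial in $u,x$ of degree less than $n$ is a linear combination of matrix
coefficients of the representations $V_1^{\otimes s}$, $s<n$, and these do not
contain $\pi_n$. The second claim follows from Schur's orthogonality relations
on $\SU(2)$.
\end{proof}

Let $Z_j(u,x)=(1-u^2)^{j/2}L_j\big(x/\sqrt{1-u^2}\big)$. By the parity of
$L_j$,
\begin{equation}\label{Z}
Z_j(u,x)=\frac{(2j-1)!!}{j!}\,x^j
+\sum_{1\le s\le j/2}\gamma_{js}\,x^{j-2s}(1-u^2)^s
\end{equation}
for some constants $\gamma_{js}$. By induction on the degree in $x$, the
products $u^sZ_j$ with $s+j\le n$ span the polynomials of degree at most $n$.

\begin{prop}\label{expansion}
The functions $p_j$ are polynomials, $p_j=0$ for $j>n$, and
\begin{equation}\label{FP}
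F(u,x)=\sum_{j=0}^\ell p_j(u)\,Z_j(u,x).
\end{equation}
Moreover, with $a_j=p_j(1)$,
\begin{equation}\label{pj}
p_j(u)=a_j\,\hyp{-n+j,\;n+j+2}{j+3/2}{\tfrac{1-u}2},\qquad 0\le j\le\ell.
\end{equation}
\end{prop}

\begin{proof}
Let $0<\theta<\pi$ and $0\le t\le1$. Take $g\in\SU(2)$ with first column
$(\sqrt{1-t},\sqrt t)^t$, and let $q=g^{-1}d(-2\theta)g$. Then
$q_{11}=(1-t)\ee^{-i\theta}+t\,\ee^{i\theta}$, that is, $u=\cos\theta$ and
$x=(1-2t)\sin\theta$. The pair $(1,d(-2\theta))$ covers
$a(\theta)b(\theta)^{-1}$. So by \eqref{conj}, \eqref{orbit} and
\eqref{defH}, and then by \eqref{defP} and Lemma~\ref{bernstein},
\begin{align*}
F(u,x)=\langle d(-2\theta)\,\hat gv_0,\hat gv_0\rangle
&=\sum_{r=0}^\ell\binom\ell rt^r(1-t)^{\ell-r}H_r(\theta)\\
&=\sum_{j=0}^\ell p_j(u)\sin^j\theta\,L_j(1-2t).
\end{align*}
This is \eqref{FP} in the open disk.

By Lemma~\ref{disk}, $F$ is also a linear combination of the $u^sZ_j$ with
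$s+j\le n$. For fixed $u$ the $Z_j(u,\cdot)$ are linearly independent. Hence
$p_j=0$ for $j>n$, and $p_j$ is a polynomial of degree at most $n-j$
otherwise. In particular \eqref{FP} is an identity of polynomials.

Finally, let $0\le s<n-j$. Lemma~\ref{disk}, the substitution
$x=y\sqrt{1-u^2}$ and the orthogonality of the Legendre polynomials give
$$0=\iint_{u^2+x^2<1}F\,u^sZ_j\,dx\,du
=\int_{-1}^1L_j(y)^2\,dy\int_{-1}^1p_j(u)\,u^s\,(1-u^2)^{j+1/2}\,du.$$
So \eqref{pj} follows from \eqref{geg} with $N=n-j$ and $\alpha=j+\frac12$.
For $j>n$ both sides of \eqref{pj} vanish.
\end{proof}

\section{The coefficients $a_j$}\label{seca}

For $X\in\End(V_n)$ we write $\omega_j(X)=\langle Xv_j,v_0\rangle$. We put
$c_j=\omega_j(e^j)$ for $0\le j\le\ell+1$, so that $c_0=1$ and
$c_{\ell+1}=0$. We also put $c_{-1}=a_{-1}=a_{\ell+1}=0$.

\begin{lem}\label{tangent}
For $0\le j\le\ell$ we have $c_j=i^j(2j-1)!!\,a_j$. In particular $a_0=1$.
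\end{lem}

\begin{proof}
Let $z\in\CC$ and $g=\exp(zf)$. The matrix
$g^{-1}\exp(e)\,g=\left(\begin{smallmatrix}1+z&1\\-z^2&1-z
\end{smallmatrix}\right)$ has $u=1$ and $x=iz$. By \eqref{orbit}, we have
$\hat gv_0=\sum_jz^jv_j$, and the factor $\hat g^{-1}=\exp(-z\hat f)$ may be
dropped from \eqref{conj}. The vector $e^sv_j$ has $\hat h$-weight
$\ell-2j+2s$, so it is orthogonal to $v_0$ unless $s=j$. Therefore
$$F(1,iz)=\sum_{j=0}^\ell z^j\langle\exp(e)\,v_j,v_0\rangle
=\sum_{j=0}^\ell c_j\,\frac{z^j}{j!}.$$
By \eqref{FP} and \eqref{Z}, the left side is
$\sum_ja_j\,(2j-1)!!\,(iz)^j/j!$.
\end{proof}

\begin{prop}\label{recursion}
For $0\le j\le\ell$, and with $\mu=\mu_{n,k}$,
\begin{equation}\label{rec}
i\,\tfrac{j(\ell-j+1)(n-j+1)(n+j+1)}{2(2j-1)(2j+1)}\,a_{j-1}
-\tfrac{j(j+1)}2\,a_j-i\,\tfrac{(j+1)(\ell+j+2)}2\,a_{j+1}=\mu\,a_j.
\end{equation}
\end{prop}

\begin{proof}
The Lie algebra acts on the first factor $V_m$ through $\hat e-e$,
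$\hat f-f$ and $\hat h-h$. Expanding \eqref{casimir} for this action, and
using $\hat ef+\hat fe=f\hat e+e\hat f$, we get
$$(h\hat h+2e\hat f+2f\hat e)\,v_j
=\tfrac12\big(\ell(\ell+2)+n(n+2)-m(m+2)\big)v_j.$$
By \eqref{mu} and \eqref{basis}, this says that
\begin{equation}\label{key}
-2\mu\,v_j=(\ell-2j)\,hv_j+2(j+1)\,ev_{j+1}+2(\ell-j+1)\,fv_{j-1}.
\end{equation}
We apply $e^j$ and take the inner product with $v_0$:
\begin{equation}\label{key2}
-2\mu\,c_j=(\ell-2j)\,\omega_j(e^jh)+2(j+1)\,c_{j+1}
+2(\ell-j+1)\,\omega_{j-1}(e^jf).
\end{equation}

Two terms remain to be computed. For $X\in\End(V_n)$ we have
$[X,f]=[X,\hat f]$, so \eqref{basis} and \eqref{orbit} give
\begin{equation}\label{shift}
\omega_s([X,f])=(s+1)\,\omega_{s+1}(X),\qquad 0\le s\le\ell.
\end{equation}
We use this for the two commutators
\begin{align*}
[e^{j+1},f]&=(j+1)\,e^j(h+j),\\
[e^jh,f]&=j\,e^{j-1}(h+j-1)h-2e^jf\\
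&=j\,e^{j-1}\big(n(n+2)+(j+1)h\big)-2(2j+1)\,e^jf.
\end{align*}
The last step uses \eqref{casimir} in the form $h^2=n(n+2)+2h-4ef$. The first
commutator, with $s=j$, gives
\begin{equation}\label{eh}
\omega_j(e^jh)=c_{j+1}-j\,c_j.
\end{equation}
The second, with $s=j-1$ and with \eqref{eh} used for $j$ and $j-1$, gives
\begin{equation}\label{ef}
2\,\omega_{j-1}(e^jf)
=\tfrac j{2j+1}\Big(\big((n+1)^2-j^2\big)c_{j-1}+(2j+1)\,c_j-c_{j+1}\Big)
\end{equation}
for $j\ge1$; for $j=0$ both sides vanish. Inserting \eqref{eh} and \eqref{ef}
in \eqref{key2}, we obtain
$$-2\mu\,c_j=\tfrac{j(\ell-j+1)((n+1)^2-j^2)}{2j+1}\,c_{j-1}+j(j+1)\,c_j
+\tfrac{(j+1)(\ell+j+2)}{2j+1}\,c_{j+1}.$$
By Lemma~\ref{tangent}, division by $-2\,i^j(2j-1)!!$ yields \eqref{rec}.
\end{proof}

\section{From $P$ to $\Phi$}\label{secmain}

We have now everything needed for the main theorem of \cite{PTZ}.

\begin{thm}\label{main}
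Let $\ell\in2\NN_0$. For integers $n\ge0$ and $0\le k\le\min\{n,\ell\}$,
define $a_0=1,a_1,\dots,a_\ell$ by the recursion \eqref{rec} for
$0\le j\le\ell-1$, with
$$\mu=-\tfrac\ell2\big(\tfrac\ell2+1\big)
+\big(n-k+\tfrac\ell2+1\big)\big(\tfrac\ell2-k\big),$$
and let $P^{n,k}=(p_0,\dots,p_\ell)^t$, where
$$p_j(u)=a_j\,\hyp{-n+j,\;n+j+2}{j+3/2}{\tfrac{1-u}2}.$$
Then the functions $P^{n,k}$ are pairwise distinct polynomials, and the map
$\Phi\mapsto P$ defined by \eqref{defH} and \eqref{defP} is a bijection from
the irreducible spherical functions of $(\SO(4),\SO(3))$ of type $\pi_\ell$
onto the set of all $P^{n,k}$. It sends $\Phi^{n,k}$ to $P^{n,k}$. Its inverse
is given, for $\kappa,\kappa'\in K$ and $0\le\theta\le\pi$, by
\begin{equation}\label{inverse}
\begin{split}
\Phi(\kappa\,a(\theta)\,\kappa')
&=\pi_\ell(\kappa)\,\Phi(a(\theta))\,\pi_\ell(\kappa'),\\
\Phi(a(\theta))\,v_r&=\ee^{i(\ell/2-r)\theta}
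\sum_{j=0}^\ell U_{rj}\,\sin^j\theta\;p_j(\cos\theta)\;v_r.
\end{split}
\end{equation}
\end{thm}

\begin{proof}
The coefficient of $a_{j+1}$ in \eqref{rec} never vanishes, so the recursion
has exactly one solution with $a_0=1$. By Proposition~\ref{expansion},
Lemma~\ref{tangent} and Proposition~\ref{recursion}, the function $P$ of
$\Phi^{n,k}$ is therefore $P^{n,k}$, and it is a polynomial. By \eqref{nk},
the $\Phi^{n,k}$ are all the irreducible spherical functions of type
$\pi_\ell$, each listed once. So the image of the map is the stated set.
Formula \eqref{inverse} restates \eqref{defH} and \eqref{defP}, extended to
$\theta=0,\pi$ by continuity. It recovers $\Phi$ on all of $G$ from $P$. Hence
the map is injective, and the $P^{n,k}$ are distinct.
\end{proof}

\begin{remark}
Our formula for $\mu$ is the one derived in \cite{PTZ} just before
Theorem~8.2. In the version we have used, the statement of that theorem has
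$\ell-k$ in place of $k$ in this formula, with the range of $k$ unchanged. For
$n\ge\ell$ the two lists coincide. For $n<\ell$ the change is a misprint: with
$\ell=2$ and $n=k=0$ it would give $\mu=-2$ and $a_1=-i$, and $p_1$ would not
be a polynomial.
\end{remark}

\begin{remark}
No other $\mu$ gives a polynomial $P$ of the form \eqref{pj}, with $a_0=1$,
whose coefficients satisfy \eqref{rec} for all $0\le j\le\ell$. Indeed, let
$N=\min\{n,\ell\}$. Such a solution has $a_{N+1}=0$. The recursion expresses
$a_{N+1}$ as a polynomial of degree $N+1$ in $\mu$, and the numbers
$\mu_{n,k}$, which are distinct by \eqref{mu}, are already $N+1$ roots of it.
\end{remark}

\section{Orthogonal polynomials}\label{secop}

The polynomial $F$ also explains the matrix polynomials of
\cite[\S\S9--10]{PTZ}. For $w\in\NN_0$ let $P_w$ be the matrix whose $k$-th
column is $P^{w+k,k}$, $0\le k\le\ell$, and let $\Psi=P_0$. We now write $F$
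in the variables $u$ and $\zeta=q_{11}=u-ix$, so that
$$q_{22}=2u-\zeta,\qquad \sigma:=q_{12}q_{21}=2u\zeta-\zeta^2-1.$$
We identify a vector $(y_0(u),\dots,y_\ell(u))^t$ with
$\sum_sy_s(u)\,\zeta^s$.

\begin{prop}\label{degree}
The matrix $\Psi$ is upper triangular with nonzero constant diagonal. The
$k$-th column of $\widetilde P_w=\Psi^{-1}P_w$ is the polynomial $F$ of
$\Phi^{w+k,k}$. Moreover, $\widetilde P_w$ is a polynomial of degree $w$ whose
leading coefficient is a nonsingular diagonal matrix.
\end{prop}

\begin{proof}
Let $n=w+k$. With subscripts marking the two tensor factors, the vector
$(\xi_1\eta_2-\eta_1\xi_2)^w\,\xi_1^{\ell-k}\xi_2^k$ has weight $\ell$ and is
annihilated by $\hat e$, so it is a multiple of $v_0$. Thus
$v_0=\sum_{r=0}^wv'_r\otimes\xi^{n-r}\eta^r$ with nonzero, mutually orthogonal
vectors $v'_r\in V_m$. It follows that $F$ is a convex combination, with
positive coefficients, of the diagonal entries
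$$\pi_n(q)_{rr}=\sum_s\binom{n-r}s\binom rs\,
\zeta^{n-r-s}(2u-\zeta)^{r-s}\sigma^s,\qquad 0\le r\le w.$$
As a polynomial in $u$, this entry has leading term
$\binom nr\zeta^{n-r}(2u)^r$. Hence the leading term of $F$ in $u$ is a
positive multiple of $\zeta^ku^w$, and $F=\zeta^k$ when $w=0$.

By \eqref{FP} we then have $\zeta^k=\sum_j\Psi_{jk}(u)Z_j$. Comparing the
highest powers of $x$ gives the claim about $\Psi$. Also, $\Psi^{-1}$ converts
the coefficients of $F$ in the basis $Z_j$ into its coefficients in the basis
$\zeta^s$, and the other claims follow.
\end{proof}

Let $W(u)=\frac2\pi\sqrt{1-u^2}\,(UT\Psi)^*(UT\Psi)$, and let
\begin{align*}
\widetilde D&=(1-u^2)\partial_u^2+2(1-u\zeta)\partial_u\partial_\zeta
-\zeta^2\partial_\zeta^2-3u\partial_u-3\zeta\partial_\zeta,\\
\widetilde E&=\tfrac12(1-2u\zeta+\zeta^2)\partial_u\partial_\zeta
+\tfrac\ell2(u-\zeta)\partial_u-\big(\tfrac\ell2+1\big)\zeta\partial_\zeta.
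\end{align*}
In components, with $y_{-1}=y_{\ell+1}=0$, these are the operators of
\cite[\S9]{PTZ}:
\begin{align*}
(\widetilde Dy)_s&=(1-u^2)y_s''-(2s+3)u\,y_s'+2(s+1)y_{s+1}'-s(s+2)y_s,\\
(\widetilde Ey)_s&=\big(\tfrac\ell2-s\big)u\,y_s'+\tfrac{s+1}2\,y_{s+1}'
-\tfrac{\ell-s+1}2\,y_{s-1}'-s\big(\tfrac\ell2+1\big)y_s.
\end{align*}

\begin{thm}
The $\widetilde P_w$, $w\ge0$, are matrix orthogonal polynomials for the
weight $W$ on $[-1,1]$. The $k$-th column of $\widetilde P_w$ is an
eigenfunction of $\widetilde D$ and $\widetilde E$, with eigenvalues
$-(w+k)(w+k+2)$ and $w(\frac\ell2-k)-k(\frac\ell2+1)$. Both operators are
symmetric with respect to $W$ on polynomials.
\end{thm}

\begin{proof}
For distinct irreducible spherical functions $\Phi,\Phi'$ of type $\pi_\ell$,
Schur's relations give $\int_G\tr\big(\Phi(g)\Phi'(g)^*\big)\,dg=0$. The
integrand is $K$-biinvariant and equals $H'(\theta)^*H(\theta)$ at
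$a(\theta)$. The coordinate $u=\cos\theta$ of $S^3$ has density
$\frac2\pi\sqrt{1-u^2}$, and $H=UT\Psi\cdot\Psi^{-1}P$. So all the columns of
all the $\widetilde P_w$ are mutually orthogonal for $W$.

Next we differentiate $F=\omega_0(q)$ along $q\exp(th)$ and $q\exp(te)$. With
$\vartheta=\zeta\partial_\zeta+(\zeta-u)\partial_u$, we find
$$\omega_0(qh)=\vartheta F,\qquad\omega_0(qh^2)=\vartheta^2F,\qquad
2\,\omega_0(qe)=q_{21}F_u.$$
Differentiating the last identity along $q\exp(tf)$ and $\exp(tf)\,q$ gives
$$4\,\omega_0(qfe)=2(2u-\zeta)F_u+\sigma(F_{uu}+2F_{u\zeta}),\qquad
4\,\omega_0(fqe)=2\zeta F_u+\sigma F_{uu}.$$
By \eqref{casimir}, and by \eqref{key} and \eqref{shift} with $j=s=0$,
\begin{align*}
n(n+2)F&=\omega_0\big(qh^2+2qh+4qfe\big),\\
-2\mu F&=\omega_0\big(\ell\,qh+2[qe,f]\big)
=\omega_0\big((\ell+2)qh+2qfe-2fqe\big).
\end{align*}
After substitution these read $\widetilde DF=-n(n+2)F$ and
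$\widetilde EF=\mu F$, and $n=w+k$ gives the stated eigenvalues. By
Proposition~\ref{degree}, the columns form a basis of $\CC^{\ell+1}[u]$. It is
an orthogonal basis of eigenfunctions with real eigenvalues, so both operators
are symmetric.
\end{proof}

\end{document}
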